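# The canonical basis of a small representation of a quantum group

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $\mathbf U$ be the quantized enveloping algebra of a simple Lie algebra. The canonical basis of a simple $\mathbf U$-module is seldom known explicitly. For the adjoint module it was determined by Lusztig [L3, Theorem 0.6]. It has one element $X_\alpha$ for each root and one element $t_i$ for each node of the Dynkin diagram. The matrices of $E_i,F_i$ have entries in $\mathbf N[v,v^{-1}]$, even in the non-simply-laced types, where positivity fails for general modules. The later papers [GLa], [G2] study the Lie bracket in this basis at $v=1$. Beyond the adjoint module, Schur–Weyl duality relates canonical bases of type $A$ to Kazhdan–Lusztig bases [GrL], [Du], and fundamental modules of classical type are treated in [Ma].

Here we extend Lusztig's theorem, including its positivity, to all modules which are *small* in the sense of Broer [Br], in all types (Section 1). The set of nodes is replaced by a Kazhdan–Lusztig left cell of the Weyl group. In type $E_8$, for example, this covers the modules of dimension $3875$, $30380$ and $147250$. In Section 2 we deduce a formula for weight multiplicities in arbitrary characteristic, and we show that the description by a cell holds for no further modules.

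**0.2.** Let $(I,\cdot)$ be an irreducible Cartan datum of finite type with $\min i\cdot i=2$. The symbols $\mathbf U$, $W$, $s_i$, $v_i$, $[n]_i$, $[n]$, $\langle\,,\rangle$, $E_i^{(k)}$, $F_i^{(k)}$ are as in [L3]. We write $\alpha_i$ for the simple roots and $\varpi_i$ for the fundamental weights, numbered as in Bourbaki. We set $\alpha_i\cdot\alpha_j=i\cdot j$ and $\mathcal A=\mathbf Z[v,v^{-1}]$.

Let $\Lambda=\bigoplus_\mu\Lambda^\mu$ be the simple module with dominant highest weight $\lambda$ and highest weight vector $\eta$. Let $\mathbf B=\bigsqcup_\mu\mathbf B^\mu$ be its canonical basis. Let $\{\,,\}$ be the symmetric bilinear form on $\Lambda$ for which $\{\eta,\eta\}=1$, distinct weight spaces are orthogonal, and $E_i$ is adjoint to $F_i$.

We call $\Lambda$ (or $\lambda$) *small* if $\lambda$ is in the root lattice and no weight of $\Lambda$ is twice a root. The adjoint module is small.

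**0.3.** Let $L$ be the weight function on $W$ with $L(s_i)=i\cdot i/2$. Let $H$ be the Hecke algebra of $(W,L)$ over $\mathcal A$, as in [L2]. Thus $(T_i-v_i)(T_i+v_i^{-1})=0$. Its Kazhdan–Lusztig basis consists of the bar-invariant elements $c_w=\sum_y p_{y,w}T_y$ with $p_{w,w}=1$ and $p_{y,w}\in v^{-1}\mathbf Z[v^{-1}]$ for $y\ne w$. We write
$$c_xc_y=\sum_z h_{x,y,z}c_z .$$
The left cells are the equivalence classes of the preorder generated by "$z\le_L y$ if $h_{x,y,z}\neq0$ for some $x$". For $K\subset I$, let $w_K$ be the longest element of the parabolic subgroup $W_K$, and let $P_K=\sum_{w\in W_K}v^{2L(w)-L(w_K)}$.

**0.4.** Let $K\subset I$ have all its connected components of type $A$. An *orientation* $\mathbf K$ of $K$ is a listing $(j_1,\dots,j_l)$ of each component from one end to the other. We set
$$\mu_{\mathbf K}=\sum\big(l\alpha_{j_1}+(l-1)\alpha_{j_2}+\dots+\alpha_{j_l}\big),\qquad F_{\mathbf K}=\prod F_{j_l}^{(1)}\cdots F_{j_2}^{(l-1)}F_{j_1}^{(l)},$$
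the sum and product being over the components. Note that $\mu_{\mathbf K}\cdot\mu_{\mathbf K}=2L(w_K)$.

**0.5.** Let $\lambda$ be small. By 1.2 there is an oriented subset $\mathbf J$ with $\mu_{\mathbf J}\in W\lambda$. We fix one, subject to a single condition: $J$ contains two adjacent nodes whenever such a choice exists. Let $\xi$ be the only element of $\mathbf B^{\mu_{\mathbf J}}$, and let $\Gamma$ be the left cell containing $w_J$.

**Theorem 0.6.** *Let $\Lambda$ be small. In (a) and (b), assume that $\Lambda$ is not the adjoint module of type $G_2$.*

*(a) There is a unique family $(t_x)_{x\in\Gamma}$ in $\Lambda^0$ such that*
$$t_{w_J}=F_{\mathbf J}\xi,\qquad E_iF_it_x=\sum_{y\in\Gamma}h_{s_i,x,y}\,t_y\quad(i\in I,\ x\in\Gamma).$$
*The map $x\mapsto t_x$ is a bijection $\Gamma\to\mathbf B^0$, and $\{t_x,t_y\}=h_{x^{-1},y,w_J}$.*

*(b) Every weight of $\Lambda$ is $W$-conjugate to some $\mu_{\mathbf K}$. For $K$ as in 0.4, the maps $F_{\mathbf K}$ for the various orientations of $K$ give a bijection*
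$$\bigsqcup_{\mathbf K}\mathbf B^{\mu_{\mathbf K}}\longrightarrow\{t_x;\ x\in\Gamma,\ s_kx<x\text{ for all }k\in K\}.$$
*Each of these maps multiplies the form $\{\,,\}$ by $P_K$.*

*(c) Assume that $|\langle i,\nu\rangle|\le3$ for all $i$ and all weights $\nu$; this is automatic outside type $A$. Let $\mu$ be a weight with $\epsilon:=\langle i,\mu\rangle\in\{0,1\}$, and let $Q=\mathbf B^{\mu+\alpha_i}$. Then the vectors $q_k=F_i^{(k)}q$ ($q\in Q$, $0\le k\le\epsilon+2$) are distinct elements of $\mathbf B$. For $b\in\mathbf B^\mu$ not of the form $q_1$, define $m_q$ by the equations*
$$\sum_{q}m_q\{q_1,q'_1\}=[\epsilon+2]_i\{b,q'_1\}\qquad(q'\in Q).$$
*Then*
$$E_ib=\sum_q m_q\,q_0,\qquad F_i^{(\epsilon+1)}b=\sum_q m_q\,q_{\epsilon+2}.$$
*If $\epsilon=1$, then $m_q=\beta_q+\gamma_q[2]$ with $\beta_q,\gamma_q\in\mathbf Z$. In this case $\mathbf B^{\mu-\alpha_i}$ consists of the $q_2$ and one element $b^*$ for each such $b$, and*
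$$F_ib=b^*+\sum_q\gamma_q\,q_2,\qquad E_ib^*=b+\sum_q\beta_q\,q_1,\qquad F_ib^*=\sum_q(\gamma_q+\beta_q[2])\,q_3 .$$

*(d) All $E_i^{(k)},F_i^{(k)}$ act in the basis $\mathbf B$ by matrices with entries in $\mathbf N[v,v^{-1}]$.*

Parts (a) and (b) give $\mathbf B^\mu$ for one weight in each $W$-orbit. At the other weights the description is recursive: (c) passes from $\nu$ to $s_i\nu$. In type $A$ divided powers alone suffice for this, see 1.5.

Taking $K=\{i\}$, we see that $\mathbf B^{\alpha_i}$ consists of elements $X_{i,y}$ ($y\in\Gamma$, $s_iy<y$) with
$$F_iX_{i,y}=t_y,\qquad E_it_x=\sum_y h_{s_i,x,y}X_{i,y}.$$
For the adjoint module (not of type $G_2$), $J$ is one long node $j$ and $\Gamma$ consists of the products $s_i\cdots s_j$ along the paths ending at $j$. These formulas are then those for $F_iX_{\alpha_i}$ and $E_it_k$ in [L3].

From [L3] we borrow the way of recognizing elements of $\mathbf B$ and the use of $E_iF_j=F_jE_i$. Our main step, 1.11, extracts leading terms from Schur's orthogonality relations, in the spirit of the leading coefficients of Lusztig and Geck (see [G1]). It relies on the known classification recalled in 1.2 and 1.3.

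## 1. Proof of Theorem 0.6

**1.1.** We collect some standard facts. Let $\mathbf A=\mathbf Q(v)\cap\mathbf Q[[v^{-1}]]$, and let $\Lambda_{\mathcal A}$, $\Lambda_{\mathbf A}$ be the spans of $\mathbf B$ over $\mathcal A$, $\mathbf A$. We write $\equiv$ for congruence modulo $v^{-1}\mathbf A$ or $v^{-1}\Lambda_{\mathbf A}$. The divided powers preserve $\Lambda_{\mathcal A}$ and commute with the bar involution, which fixes each element of $\mathbf B$. Congruent bar-invariant elements of $\Lambda_{\mathcal A}$ are equal.

On $\Lambda^\mu$ we set $(z,z')=v^{(\mu\cdot\mu-\lambda\cdot\lambda)/2}\{z,z'\}$. This is the form of [L1, 19.1.2]. By [L1, 19.3.3]:

(a) *$(b,b')\in\delta_{b,b'}+v^{-1}\mathbf Z[v^{-1}]$ for $b,b'\in\mathbf B$.* In particular $(z,z)\ne0$ for $z\neq0$.

If $z,z'\in\Lambda^\mu$ are killed by $E_i$ and $0\le k\le n=\langle i,\mu\rangle$, then $\{F_i^{(k)}z,F_i^{(k)}z'\}={n\brack k}_i\{z,z'\}$. Moreover $F_i^{(k)}z=\tilde F_i^kz$. Kashiwara's operator $\tilde F_i$ preserves $\Lambda_{\mathbf A}$, and it preserves $\mathbf B\cup\{0\}$ up to congruence [Ka]. Hence:

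(b) *If such a $z$ is congruent to an element of $\mathbf B$, so is $F_i^{(k)}z$. If $z\in\mathbf B$, then $F_i^{(k)}z\in\mathbf B$.*

By [L1, 21.1.2]:

(c) *There is a linear bijection $\omega$ from $\Lambda$ to the module of highest weight $-w_I\lambda$ which interchanges the actions of $E_i$ and $F_i$ and matches the canonical bases.*

If $\lambda=-w_I\lambda$, then $\omega^2=1$ by Schur's lemma. By (c), our statements have mirror images with $E_i,F_i$ interchanged.

Let $\mathbf U_K$ be the Levi subalgebra attached to $K\subset I$. By [L1, 27.1.7]:

(d) *In a based $\mathbf U_K$-module, a basis element of maximal weight generates a simple submodule whose canonical basis is part of the given basis.*

**1.2.** The small weights $\lambda$ are known, and so are the representations $E(\lambda)$ of $W$ on the zero weight spaces at $v=1$. This is due largely to Reeder [R1], [R2]; see also [AH] and the tables in [DT]. We reproduce the list and add a possible $\mathbf J$. A tilde indicates short roots, and trailing zeros are omitted. Irreducible representations are named by partitions, pairs of partitions or symbols $\phi_{d,b}$, as in [Ca].

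| type | $\lambda$ | $\mathbf J$ | $E(\lambda)$ |
|---|---|---|---|
| any | $0$ | $\emptyset$ | unit representation |
| any | highest root | $A_1$ | reflection representation $\rho$ |
| $A_{n-1}$ | $(p_1-1,\dots,p_n-1)$, $p\vdash n$, or its dual | $\sum_k A_{p_k-1}$, all oriented alike | transpose of $p$ |
| $B_n$ | $(1^{2k})$ | $kA_1$ | $(n-k;k)$ |
| | $(1^{2k+1})$ | $kA_1+\tilde A_1$ | $(k;n-k)$ |
| $C_n$ | $(1^{2k})$ | $k\tilde A_1$ | $(n-k,k;\emptyset)$ |
| | $(2,1^{2k})$, $k\ge1$ | $\tilde A_2+(k-1)\tilde A_1$ | $(n-k-1,k;1)+(n-k-1,k,1;\emptyset)$ |
| $D_n$ | $(1^{2k})$ | $kA_1$ | $(n-k;k)$ |
| | $(2,1^{2k})$, $k\ge1$ | $A_2+(k-1)A_1$ | $(n-k-1,1;k)+(n-k-1;k,1)$ |
| $E_6$ | $\varpi_1+\varpi_6$ | $2A_1$ | $\phi_{20,2}$ |
| | $\varpi_4$ | $A_2$ | $\phi_{30,3}+\phi_{15,5}$ |
| | $\varpi_1+\varpi_3$, $\varpi_5+\varpi_6$ | $A_2+A_1$ | $\phi_{64,4}$ |
| | $3\varpi_1$, $3\varpi_6$ | $(1,3),(5,6)$, or both reversed | $\phi_{24,6}$ |
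| $E_7$ | $\varpi_6$ | $2A_1$ | $\phi_{27,2}$ |
| | $2\varpi_7$ | $\{2,5,7\}$ | $\phi_{21,3}$ |
| | $\varpi_3$ | $A_2$ | $\phi_{56,3}+\phi_{21,6}$ |
| | $\varpi_2+\varpi_7$ | $A_2+A_1$ | $\phi_{120,4}+\phi_{105,5}$ |
| $E_8$ | $\varpi_1$ | $2A_1$ | $\phi_{35,2}$ |
| | $\varpi_7$ | $A_2$ | $\phi_{112,3}+\phi_{28,8}$ |
| | $\varpi_2$ | $A_2+A_1$ | $\phi_{210,4}+\phi_{160,7}$ |
| $F_4$ | $\varpi_4$ | $\tilde A_1$ | $\rho_2$ |
| | $\varpi_3$ | $\tilde A_2$ | $\rho\otimes\rho_2+\rho_1$ |
| $G_2$ | $\varpi_1$ | $\tilde A_1$ | $\rho_1$ |

Here $\rho_d$ is the nontrivial irreducible representation of dimension $d$ on which the long reflections act trivially. In type $D_n$, when no coordinate of $\lambda$ is zero, one also includes the image of $(\lambda,\mathbf J)$ under the diagram automorphism. In that case $E(\lambda)$ is only one of the two irreducible summands of the listed representation.

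In the classical types we take $J\subset\{1,\dots,n-1\}$, apart from the $\tilde A_1$ in $B_n$, and $\mu_{\mathbf J}\in W\lambda$ is visible in coordinates. In the exceptional types, the orbit of $\mu_{\mathbf J}$ is identified up to sign by its norm and its divisibility in the weight lattice. Reversing the orientation changes the sign.

We read off the following.

(a) *$E(\lambda)$ is a sum of $f$ non-isomorphic irreducible representations, where $f\in\{1,2\}$. If $f=2$, then $\lambda=-w_I\lambda$, and the set $J$ fixed in 0.5 contains two adjacent nodes.*

(b) *Outside type $A$, all weights $\nu$ satisfy $|\langle i,\nu\rangle|\le3$. If $v_i\ne v$, then $|\langle i,\nu\rangle|\le2$.*

The dominant weights of a small module are small, so the list also proves the first sentence of 0.6(b).

**1.3.** The algebra $H\otimes\mathbf Q(v)$ is split semisimple, and its simple modules correspond under $v\mapsto1$ to the irreducible representations $E$ of $W$ [GP, 8.1.7, 9.3.5]. The Schur element of $E$ has the form $f_Ev^{-2\mathbf a_E}+$ higher powers of $v$. That of $E\otimes\mathrm{sgn}$ is obtained from it by $v\mapsto v^{-1}$. Set $a=L(w_J)=\lambda\cdot\lambda/2$.

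(a) *Unless $\Lambda$ is the adjoint module of type $G_2$, every summand $E$ of $E(\lambda)$ has $\mathbf a_E=a$ and $f_E=f$.*

This is read from the tables of generic degrees, whose lowest terms are $f_E^{-1}v^{2\mathbf a_E}$; see [Ca, Ch. 13], [L2, Ch. 22]. Our parameters for $B_n,C_n,F_4,G_2$ are those of ${}^2A_{2n-1},{}^2D_{n+1},{}^2E_6,{}^3D_4$.

For instance, take $\lambda=(2,1^{2k})$. The symbols of the summands have entries $0,1,k+1,n-k+1$ in type $C_n$, and $0,1,k+1,n-k$ in type $D_n$. This gives $\mathbf a_E=k+2$. It gives $f_E=2$ when the four entries are distinct and $f_E=1$ otherwise.

**1.4.** We prove 0.6(c). Since $\mu+2\alpha_i$ is not a weight, $E_iQ=0$, and 1.1(b) gives $q_k\in\mathbf B$. They are distinct because $F_i^{(k)}$ is injective on $\Lambda^{\mu+\alpha_i}$.

Write $E_ib=\sum m_qq$, with bar-invariant $m_q\in\mathcal A$, and set
$$z=b-\sum_q\frac{m_q}{[\epsilon+2]_i}\,q_1 .$$
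Then $E_iz=0$, so $z$ is orthogonal to every $q_1$. This is the linear system in 0.6(c). By 1.1(a) the system has a unique solution, and $m_q/[\epsilon+2]_i\equiv0$. Thus $z\equiv b$. The formula for $F_i^{(\epsilon+1)}b$ follows from $F_i^{(\epsilon+1)}z=0$.

Let $\epsilon=1$. If $Q\neq\emptyset$, then $v_i=v$ by 1.2(b). So $m_q$ has degree at most $1$, that is, $m_q=\beta_q+\gamma_q[2]$. Put $m_q^*=\gamma_q+\beta_q[2]$. As $[2]^2=[3]+1$, we have
$$[2]m_q=[3]\gamma_q+m_q^*,\qquad[2]m_q^*=[3]\beta_q+m_q .$$
Hence
$$b^*:=F_ib-\sum_q\gamma_qq_2=F_iz+\sum_q\frac{m^*_q}{[3]}\,q_2 .$$
The first expression is a bar-invariant element of $\Lambda_{\mathcal A}$. The second is congruent to an element of $\mathbf B$, by 1.1(b). So $b^*\in\mathbf B$. The $b^*$ and the $q_2$ form a basis, since $F_i:\Lambda^\mu\to\Lambda^{\mu-\alpha_i}$ is bijective. Applying $E_i$ and $F_i$ to the second expression gives the remaining formulas, and also $E_i^{(2)}b^*=\sum m_q^*q_0$. This proves 0.6(c).

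The same expressions show how the form changes. For two elements $b,\tilde b$ as above,
$$\begin{gathered}\{q_1,q_1'\}=\{q_2,q_2'\}=[3]\{q,q'\},\\ \{b,q'_1\}=\sum_qm_q\{q,q'\},\qquad\{b^*,q'_2\}=\sum_qm^*_q\{q,q'\},\\ \{b^*,\tilde b^*\}=\{b,\tilde b\}+\sum_{q,q'}(\beta_q\tilde\beta_{q'}-\gamma_q\tilde\gamma_{q'})\{q,q'\}.\end{gathered}\tag{a}$$

**1.5.** Consider type $A_{n-1}$. After applying $\omega$ if necessary, the weights of $\Lambda$ have the form $(p_1-1,\dots,p_n-1)$ with all $p_k\ge0$. Any such sequence $p$ is obtained from that of some $\mu_{\mathbf K}$ by repeatedly exchanging a zero part with a neighbouring part. By 1.1(b) and its mirror image, each exchange is realized by a divided power, which is a bijection on canonical bases.

**1.6.** We begin the proof of 0.6(d). Call a scalar *positive* if it lies in $\mathbf N[v,v^{-1}]$, and call a vector positive if its coordinates in $\mathbf B$ are. The simply-laced case is [L1, 22.1.7], and the adjoint module of type $G_2$ is covered by [L3, 2.1]. In the other cases it suffices, by 1.4, to show that all $m_q$ are positive. We show:

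(a) *0.6(d) holds if $|\langle i,\nu\rangle|\le2$ for all $i$ and all weights $\nu$.*

We prove by descending induction on $\mu$ that all divided powers take $b\in\mathbf B^\mu$ to positive vectors. Here $Q=\emptyset$ whenever $\epsilon=1$. So only $E_ib$ with $\langle i,\mu\rangle=0$ and $\mu\ne\lambda$ needs attention.

We have $\Lambda^\mu=\sum_jF_j\Lambda^{\mu+\alpha_j}$. By 1.4, each summand is spanned by elements of $\mathbf B$ of the form $F_j^{(r)}b'$ with $b'\in\mathbf B$ and $r\ge1$. So $b$ has this form. If $j=i$, we may take $r=1$, and $E_ib=[2]_ib'$. If $j\ne i$, then $E_ib=F_j^{(r)}E_ib'$, which is positive by two applications of the induction hypothesis. This proves (a).

By 1.2, there remain $\lambda=(2,1^{2k})$ in type $C_n$ and $\lambda=\varpi_3$ in type $F_4$.

**1.7.** Let $\lambda=\varpi_l+\varpi_1$ in type $C_n$, where $l=2k+1$. Let $M,V$ be the simple modules of highest weights $\varpi_l,\varpi_1$, and let $\mathbf U'=\mathbf U_{\{1,\dots,n-1\}}$.

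The canonical basis of $V$ is $e_{\pm1},\dots,e_{\pm n}$. The signs give a decomposition $V=V_+\oplus V_-$ into simple $\mathbf U'$-modules. The weights of $M$ have coordinates $0,\pm1$. As a $\mathbf U'$-module, $M$ is the sum of the simple modules with highest weights $(1^p,0^{n-l},(-1)^{l-p})$, $0\le p\le l$. Each of these is a sum of weight spaces. So by 1.1(d) the canonical basis of $M$ is the union of theirs.

The canonical basis of $M\otimes V$ [L1, 27.3] consists of vectors fixed by $\Theta\circ(\bar{\ }\otimes\bar{\ })$. Each is a pure tensor of basis elements plus a $v^{-1}\mathbf Z[v^{-1}]$-combination of such tensors, and this characterizes it. Here $\Theta=\sum_\nu\Theta_\nu$ with $\Theta_\nu\in\mathbf U^-_\nu\otimes\mathbf U^+_\nu$. By 1.1(d) we may regard $\Lambda$ as a submodule of $M\otimes V$, and $\mathbf B$ as part of this basis.

Let $N=M\otimes V_+$. The $\Theta_\nu$ with $\nu$ involving $n$ map $M\otimes V$ into $N$, and the others add up to the corresponding operator for $\mathbf U'$. Hence $N$ is spanned by canonical basis elements. The remaining ones project onto the canonical basis of the $\mathbf U'$-module $(M\otimes V)/N=M\otimes V_-$.

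We use the following known result ([FH]; see also [We]).

(a) *In simply-laced finite type, the canonical basis of a tensor product of two simple modules has coefficients in $\mathbf N[v^{-1}]$ with respect to the pure tensors, and $E_i,F_i$ act on it with positive coefficients.*

Next we show:

(b) *If $b\in\mathbf B\cap N$, then $\omega b\notin N$.*

At $v=1$, Schur's lemma shows that $\omega$ is proportional to the restriction of $\omega_M\otimes\omega_V$. This map takes $M\otimes V_+$ to $M\otimes V_-$. As $\omega b$ has nonzero specialization, (b) follows.

Let $i<n$ and $b,b'\in\mathbf B$. If $b'\notin N$, the coefficient of $b'$ in $E_ib$ or $F_ib$ can be computed modulo $N$, so it is positive by (a). If $b'\in N$, we apply $\omega$ and use (b) to return to the first case.

Let $i=n$. By 1.2(b) we need only consider $E_nb$, where the weight $\mu$ of $b$ has last coordinate $0$. The weight space $(M\otimes V)^{\mu+\alpha_n}$ is spanned by tensors $u\otimes e_n$, with $u$ in the canonical basis of $M$. These are fixed by $\Theta$, so they are canonical basis elements.

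Let $g_u$ and $g'_u$ be the coefficients of $u\otimes e_{-n}$ and $F_nu\otimes e_n$ in $b$. The operator $E_n$ acts as $E_n\otimes1+K_n^2\otimes E_n$, and it kills all other pure tensors of weight $\mu$. Therefore
$$E_nb=\sum_u(v^2g_u+g'_u)\,u\otimes e_n .$$
By (a), $g_u\in\mathbf N[v^{-1}]$. Also $g'_u\in\{0,1\}+v^{-1}\mathbf Z[v^{-1}]$. So $v^2g_u+g'_u$ has nonnegative coefficients in all degrees $\ge0$. Being bar-invariant, it is positive.

**1.8.** Let $\lambda=\varpi_3$ in type $F_4$. The weights are the elements of the root lattice of norm $0,2,4,6$, with multiplicities $9,5,2,1$. Those of norm $2$ and $4$ are the short and long roots. For $\nu$ of norm $6$, let $\xi_\nu$ be the element of $\mathbf B^\nu$; then $\{\xi_\nu,\xi_\nu\}=1$. Put $\delta=[2]$. We show:

(a) *If $\nu$ is a root, the Gram matrix of $\mathbf B^\nu$ for $\{\,,\}$ has positive entries.*

Start with the short root $\mu=\varpi_4$. By 1.1(d), $\mathbf B$ contains the canonical basis $X_\alpha,t_1,t_2,t_3$ of an adjoint module of $\mathbf U_{\{1,2,3\}}$, with weights shifted by $\mu$. By [L3, 0.6],
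$$t_j=F_jX_{\alpha_j},\qquad E_it_j=[\,|\langle j,\alpha_i\rangle|\,]_jX_{\alpha_i}\quad(i,j\le 3),\qquad X_{\alpha_3}=F_2F_3\,\xi_{\mu+\alpha_2+2\alpha_3}.$$
Thus $\{X_{\alpha_j},X_{\alpha_j}\}=1,1,\delta$ for $j=1,2,3$. Put
$$t_5=F_4\xi_{\mu+\alpha_4},\qquad X'=E_3t_5=F_4\xi_{\mu+\alpha_3+\alpha_4},\qquad t_4=F_3X'.$$
These lie in $\mathbf B$ by 1.1(b). We have $\{t_5,t_5\}=[3]$, $\{X',X'\}=\delta$ and $E_1t_5=E_2t_5=0$. Moreover
$$E_4X_{\alpha_3}=F_2F_3E_4\,\xi_{\mu+\alpha_2+2\alpha_3}=\xi_{\mu+\alpha_3+\alpha_4},$$
so $\{X_{\alpha_3},X'\}=1$.

By adjunction, the Gram matrix of $t_1,\dots,t_5$ is $G_1$ below. In particular these five elements are distinct and form $\mathbf B^\mu$. In the table a diagonal entry $v^2+c+v^{-2}$ is recorded as $c$. The entries in positions $13$ and $14$ are always $0$.

| | diagonal | 12 | 15 | 23 | 24 | 25 | 34 | 35 | 45 |
|---|---|---|---|---|---|---|---|---|---|
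| $G_1$ | 0,0,2,2,1 | 1 | 0 | δ | 1 | 0 | δ | 1 | δ |
| $G_2$ | 0,0,3,1,1 | 1 | 0 | δ | 1 | 0 | δ | δ | 1 |
| $G_3$ | 0,1,2,1,2 | 1 | 0 | δ | δ | 1 | 1 | δ | δ |
| $G_4$ | 1,1,1,0,3 | δ | 1 | 1 | 1 | δ | 0 | δ | δ |
| $G_5$ | 1,0,1,0,4 | 1 | δ | 1 | 1 | δ | 0 | δ | δ |
| $G_6$ | 1,2,1,0,2 | δ | 1 | δ | 1 | δ | 0 | 1 | δ |

By 1.4, passing from a root $\nu$ to $s_i\nu$ leaves the Gram matrix unchanged unless $\nu,\alpha_i$ are short and $\langle i,\nu\rangle=\pm1$. So all long roots have the Gram matrix of $X_{\alpha_3},X'$, which is positive.

In the remaining case $Q$ has one element. Then 1.4(a), or its mirror image, prescribes the following move at some index $p$ whose diagonal entry is recorded as $1$. For $r,s\ne p$, possibly equal, add $1$ to the entry $rs$ if the entries $pr,ps$ are both $1$, and subtract $1$ if they are both $\delta$. Then interchange $1$ and $\delta$ in the off-diagonal entries of row and column $p$.

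These moves are involutions, and they give
$$G_1\overset{5}{\longleftrightarrow}G_2\overset{4}{\longleftrightarrow}G_3\overset{2}{\longleftrightarrow}G_4,\qquad G_4\overset{1}{\longleftrightarrow}G_5,\qquad G_4\overset{3}{\longleftrightarrow}G_6 .$$
The matrices $G_5,G_6$ are invariant under interchanging the indices $1,3$. So, up to renumbering, the six matrices are closed under all possible moves. Since $W$ is transitive on short roots, (a) follows.

Now consider $m_q$ for $b$ of nonzero weight. If the weight of $q$ has norm $6$, then $m_q=\{b,q_1\}$. Otherwise the weights of $b,q$ have norms $2,4$, with $\epsilon=0$ and $v_i=v$. Then $m_q\in\mathbf Z$, because $m_q/[2]\equiv0$, and $m_q$ is the coefficient of $v$ in $\{b,q_1\}=\sum_{q'}m_{q'}\{q',q\}$. In both cases $m_q$ is positive by (a).

Finally let $b\in\mathbf B^0$. As in 1.6, $b=F_jb'$ with $b'\in\mathbf B^{\alpha_j}$. Then $E_jb=[2]_jb'$. For $i\neq j$, the vector $E_ib=F_jE_ib'$ is positive by the cases just treated. This completes the proof of 0.6(d).

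**1.9.** We turn to the zero weight space. Since $2\alpha_i$ is not a weight, $E_iF_i$ is diagonalizable on $\Lambda^0$ with eigenvalues in $\{0,[2]_i\}$. By [L1, 5.2.2], the braid operator $T'_{i,1}$ therefore acts on $\Lambda^0$ as $1-v_iE_iF_i$. These operators satisfy the braid relations [L1, 39.4.3]. Hence
$$T_i\mapsto-v_i^{-1}T'_{i,1},\qquad\text{that is,}\qquad c_{s_i}\mapsto E_iF_i,$$
makes $\Lambda^0$ an $H$-module. (The existence of such an action is known; compare [TL].) The action preserves $\Lambda^0\cap\Lambda_{\mathcal A}$ and is compatible with the bar involutions. The adjoint of $T_w$ is $T_{w^{-1}}$. At $v=1$, $T_i$ acts as $-s_i$, so the module specializes to $E(\lambda)\otimes\mathrm{sgn}$.

For $K$ as in 0.4, let $Z_K=\{z\in\Lambda^0;\ T_kz=v_kz\text{ for }k\in K\}$. We show:

(a) *For each orientation $\mathbf K$, the map $F_{\mathbf K}$ takes $\mathbf B^{\mu_{\mathbf K}}$ injectively into $\mathbf B^0$ and multiplies $\{\,,\}$ by $P_K$. The images for different orientations are orthogonal, and their union is a basis of $Z_K$.*

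The $\mathbf U_K$-module generated by $\Lambda^0$ is a sum of outer tensor products of small modules for the components of $K$. Consider a component of type $A_l$. By 1.2, the sign representation occurs in the zero weight space of a small module only for the highest weight $(l,-1,\dots,-1)$ and its dual. That zero weight space is then a line. These two weights correspond to the two orientations, and neither occurs in any other small module.

It follows that $\Lambda^{\mu_{\mathbf K}}$ is killed by all $E_k$ with $k\in K$. It also follows that $Z_K$ is the sum of the zero weight spaces of the isotypic components $\mathbf U_K\Lambda^{\mu_{\mathbf K}}$. These components are mutually orthogonal.

For $b\in\mathbf B^{\mu_{\mathbf K}}$, the vector $F_{j_{r-1}}^{(l+2-r)}\cdots F_{j_1}^{(l)}b$ is killed by $E_{j_r}$, and its weight pairs with $j_r$ to $l+2-r$. So 1.1(b) applies to each factor of $F_{\mathbf K}$ in turn. Each component multiplies the form by $[l+1]^!_{j_1}$, and the product of these factors is $P_K$. This proves (a).

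**1.10.** From now on we exclude the adjoint module of type $G_2$. Let $\tau=F_{\mathbf J}\xi\in\mathbf B^0\cap Z_J$. By 1.2(a), $\Lambda^0=\bigoplus_{r=1}^fM_r$ with non-isomorphic, absolutely simple modules $M_r$. They are orthogonal, since the orthogonal complement of a submodule is a complementary submodule. Write $z=\sum z_r$ accordingly. We show:

(a) *For $b\in\mathbf B^0$ we have $b_r\in\Lambda_{\mathbf A}$. Moreover $(\tau_r,\tau_r)\equiv1/f$.*

This is clear for $f=1$. Let $f=2$. Then $\omega$ acts on $\Lambda^0$ and commutes with $H$. (A related involution is used in [AH].) The vector $\tau$ generates a simple $\mathbf U_J$-module of highest weight $\mu_{\mathbf J}$. The vector $\omega\tau$ generates one whose highest weight is given by the reversed orientation. As $J$ contains adjacent nodes, these weights differ. So $\tau$ and $\omega\tau$ are distinct elements of $\mathbf B$.

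Both eigenspaces of $\omega$ on $\Lambda^0$ are therefore nonzero, and they must be $M_1,M_2$. Thus $z_r=(z\pm\omega z)/2$, and (a) follows from 1.1(a).

**1.11.** Let $D$ be the set of minimal length representatives for $W/W_J$. We show:

(a) *There is an injection $b\mapsto d(b)$ from $\mathbf B^0$ to $D$ such that $T_{d(b)}\tau\equiv\pm b$. For all other $d\in D$ we have $T_d\tau\equiv0$.*

Consider the endomorphism $z\mapsto\sum_{w\in W}(T_{w^{-1}}z,\tau)\,T_w\tau$ of $\Lambda^0$. By Schur's relations [GP, 7.2.1], it commutes with $H$ and acts on $M_r$ by the scalar $\mathbf s_r\,(\tau_r,\tau_r)$, where $\mathbf s_r$ is the Schur element of $M_r$. For $w\in W_J$ we have $T_{dw}\tau=v^{L(w)}T_d\tau$. Hence, for $b,b'\in\mathbf B^0$,
$$v^aP_J\sum_{d\in D}(T_d\tau,b)(T_d\tau,b')=\sum_r\mathbf s_r\,(\tau_r,\tau_r)\,(b_r,b'_r).$$
Divide by $v^{2a}$. We have $v^{-a}P_J\equiv1$, and $v^{-2a}\mathbf s_r\equiv f$ by 1.3(a). Using 1.10(a) we obtain
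$$\sum_{d\in D}(T_d\tau,b)(T_d\tau,b')\equiv\sum_r(b_r,b'_r)=(b,b')\equiv\delta_{b,b'} .\tag{b}$$

Each $(T_d\tau,b)$ lies in $\mathcal A$. For $b=b'$ the left side of (b) is a sum of squares, so its leading terms cannot cancel. Therefore every $(T_d\tau,b)$ lies in $\mathbf Z[v^{-1}]$. Its constant term is $\pm1$ for exactly one $d=d(b)$, and is $0$ for all other $d$.

For $b\ne b'$, (b) now forces $d(b)\ne d(b')$. The Gram matrix of $\mathbf B^0$ for $(\,,)$ is congruent to the identity, so (a) follows.

**1.12.** The left ideal $Hc_{w_J}$ has the basis $c_x$, $x\in Dw_J$, and $c_x=\sum_{d\in D}p_{dw_J,x}T_dc_{w_J}$. We have $c_{w_J}\tau=P_J\tau$. For $x\in Dw_J$ define
$$t_x=P_J^{-1}c_x\tau=\sum_{d\in D}p_{dw_J,x}\,T_d\tau .$$
Then $t_{w_J}=\tau$ and
$$c_wt_x=\sum_yh_{w,x,y}\,t_y .\tag{a}$$

The first expression for $t_x$ is bar-invariant. The second lies in $\Lambda_{\mathcal A}$ and, by 1.11(a), is congruent to $T_{xw_J}\tau$. Hence $t_x=\pm b$ if $x=d(b)w_J$, and $t_x=0$ otherwise. Put $\Gamma'=\{x\in Dw_J;\ t_x\ne0\}$. The $t_x$ with $x\in\Gamma'$ form a basis of $\Lambda^0$, equal to $\mathbf B^0$ up to signs.

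We show:
$$\{t_x,t_y\}=h_{x^{-1},y,w_J}\qquad(x,y\in Dw_J).\tag{b}$$
By adjunction and (a),
$$\{t_x,t_y\}=P_J^{-1}\sum_zh_{x^{-1},y,z}\{\tau,t_z\}.$$
Since $c_{x^{-1}}\in c_{w_J}H$, each $z$ which occurs has $s_jz<z$ for all $j\in J$. So $t_z\in Z_J$. By 1.9(a) and $\mathbf B^{\mu_{\mathbf J}}=\{\xi\}$, every element of $\mathbf B\cap Z_J$ other than $\tau$ is orthogonal to $\tau$. Thus only $z=w_J$ contributes, and $\{\tau,\tau\}=P_J$. This proves (b).

**1.13.** We show that $\Gamma'=\Gamma$. The set $Dw_J$ consists of the $x$ with $x\le_Lw_J$, so it contains $\Gamma$. If $t_x=0$, then by 1.12(a) and linear independence, $t_y=0$ for all $y\le_Lx$. As $t_{w_J}\ne0$, this gives $\Gamma\subset\Gamma'$. Conversely, if $x\in\Gamma'$, then $h_{x^{-1},x,w_J}=\{t_x,t_x\}\ne0$. So $w_J\le_Lx$ and $x\in\Gamma$.

Next we show that $t_x\in\mathbf B$ for $x\in\Gamma$, by induction on the length of $x$. This holds for $x=w_J$. Otherwise choose $i$ with $y=s_ix<x$ and $y\in Dw_J$. Since $h_{s_i,y,x}=1$, the coefficient of $t_x$ in $E_iF_it_y$ is $1$. In particular $y\in\Gamma$, so $t_y\in\mathbf B$ by induction. Now 0.6(d) excludes $-t_x\in\mathbf B$.

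Any family satisfying the two equations of 0.6(a) defines an $H$-linear map from the cell module of $\Gamma$ to $\Lambda^0$. The cell module is generated by the image of $c_{w_J}$, so the family is unique. This proves 0.6(a).

Finally, $c_{s_k}c_x=[2]_kc_x$ if $s_kx<x$, while $h_{s_k,x,x}=0$ if $s_kx>x$ [L2, 6.6]. So, for $x\in\Gamma$, we have $t_x\in Z_K$ exactly when $s_kx<x$ for all $k\in K$. Together with 1.9(a) and 1.2, this proves 0.6(b). The theorem is proved.

## 2. Applications

**2.1.** Let $\Lambda$ be as in 0.6(a). Setting $v=1$ in $\Lambda_{\mathcal A}$ gives the Weyl module over $\mathbf Z$ of the Chevalley group. By 0.6(d), the elements $x_i(z)=\sum_k z^kE_i^{(k)}$ and $y_i(z)=\sum_k z^kF_i^{(k)}$ act on it by matrices with entries in $\mathbf N[z]$. By 0.6(a), its zero weight space is isomorphic over $\mathbf Z[W]$ to the left cell module of $\Gamma$, twisted by the sign character.

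**2.2.** For an oriented subset $\mathbf K$, let $\Gamma_{\mathbf K}\subset\Gamma$ correspond to $\mathbf B^{\mu_{\mathbf K}}$ under 0.6(b). Let $\mathbf k$ be an algebraically closed field.

(a) *The multiplicity of $\mu_{\mathbf K}$ in the simple module of highest weight $\lambda$ for the Chevalley group over $\mathbf k$ is the rank over $\mathbf k$ of the integer matrix*
$$\Big(h_{x^{-1},y,w_J}(1)\,/\,|W_K|\Big)_{x,y\in\Gamma_{\mathbf K}} .$$

Indeed, the simple module is the quotient of the Weyl module by the radical of its contravariant form. By 0.6(a),(b), the displayed matrix is the Gram matrix of this form in weight $\mu_{\mathbf K}$. Every weight is conjugate to some $\mu_{\mathbf K}$, so (a) gives the whole character. For $K=\emptyset$, a different description, by the modular Springer correspondence, is given in [AHJR].

**2.3.** The range of 0.6(a) cannot be enlarged. If $\lambda$ is not in the root lattice, then $\Lambda^0=0$. If $\lambda$ is in the root lattice but is not small, then some $2\alpha_i$ is a weight. Hence $E_iF_i$ has an eigenvalue $[r]_i[r+1]_i$ on $\Lambda^0$ with $r\ge2$, whereas $c_{s_i}$ has only the eigenvalues $0$ and $[2]_i$ on any $H$-module.

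In type $G_2$ the left cells of $(W,L)$ have one or four elements [L2, 8.7], whereas the adjoint module has $\dim\Lambda^0=2$. We conclude:

(a) *The operators $E_iF_i$ act on $\mathbf B^0$ as the elements $c_{s_i}$ act on the basis of some left cell module of $H$ if and only if $\Lambda$ is small and is not the adjoint module of type $G_2$.*
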